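\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
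\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Handle decompositions for meromorphic functions]
{Handle decompositions for meromorphic functions with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how the complement of the poles of a meromorphic function, local or global, is built from the general fibre, with no hypothesis on the singularities. The handles are given by Morse theory on a canonical weighted singular locus.
\end{abstract}
\maketitle

\section{Introduction}

Let $Z$ be a complex manifold of dimension $n$, which is either a germ (the \emph{local setting}) or compact (the \emph{global setting}). A quotient $p/q$ of two sections of a line bundle induces a holomorphic function $f\colon X\to\bC$ on $X:=Z\setminus\{q=0\}$. We write $F$ for its general fibre and $F_D$ for the part of $X$ above a disc $D\subset\bC$.

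Siersma and Tib\u ar \cite[Theorem 2.8]{ST} proved that $X$ and $F_D$ are obtained from $F$ by attaching $n$-cells, so that $X/F$ and $F_D/F$ are bouquets of $n$-spheres. They assume that $f$ has isolated singularities, those along the poles included, with respect to a partial Thom stratification. Our purpose is to remove this assumption.

We attach to every $f$ finitely many irreducible analytic sets $S_\alpha$, with positive integer weights $m_\alpha$. Their union $\Sigma$ is the singular locus of $f$, and $s$ denotes its dimension. The main result (Theorem \ref{t:main}) says that, for a generic real function $g$, the manifolds $X$ and $F_D$ are obtained from a thickened general fibre by attaching \emph{$m_\alpha$ handles of index $n-\dim S_\alpha+i$ for each critical point of index $i$ of $g$ on $S_\alpha$}. All indices thus lie between $n-s$ and $n+s$. For germs, and for ample line bundles, we also get a decomposition with $\lambda^k$ handles of index $n-k$, $0\le k\le s$, where the $\lambda^k$ are meromorphic L\^e numbers. Theorem \ref{t:sing} extends both statements to singular spaces.

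These ranges cannot be narrowed. Moreover, the local bouquet theorem holds at all points \emph{if and only if} $s\le0$ (Corollary \ref{c:conv}), and this condition is strictly weaker than the hypothesis of \cite{ST} (Example \ref{ex:per}). In \S\ref{s:fibre} we turn to the fibre itself. We prove Takeuchi's conjecture \cite{Ta} that general fibres of certain tame rational functions are bouquets $S^1\vee\bigvee S^{n-1}$. The local analogue, which he also proposed, turns out to be false, and we determine when it holds.

For holomorphic germs on a manifold, the case $s=0$ is due to Milnor \cite{Mi}, the connectivity bound to Kato and Matsumoto \cite{KM}, and the handle decomposition by L\^e numbers to Massey \cite{Ma1}. Meromorphic functions on singular spaces are treated by Tib\u ar \cite{Ti2}, with emphasis on isolated singularities. For polynomials, Parusi\'nski \cite{Pa} proved the bouquet theorem when the sheaf of vanishing cycles has finite support. Slicing by general hyperplanes gives cell models of their fibres \cite{Ti1} and connectivity bounds for non-isolated singularities \cite{LiT}. For rational cohomology, our ranges of degrees are a known consequence of the theory of perverse sheaves, see Maxim and Messina \cite{MM}. These authors also bound the lowest Betti number by transversal Milnor numbers. That bound does not follow from our counts, which need not be minimal.

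Several ideas that we use come from elsewhere. The limits which define our cycles are those of the theory of characteristic cycles, see Ginsburg \cite{Gi}. Intersecting a characteristic cycle with the graph of a differential is the principle of Kashiwara's index theorem \cite{Ka}, and the use of its polar multiplicities as L\^e numbers is Massey's \cite{Ma2}. Maxim, Rodriguez and Wang \cite{MRW} count in this way the critical points of holomorphic Morsifications. Doan and Mu\~noz-Ech\'aniz \cite{DM} construct a Morse complex for the homology of vanishing cycles of a regular function. Lemma \ref{l:shift} is a form of the constancy of the grading of holomorphic Lagrangians, cf.\ \cite{Ji}. What we add is the passage from these cycles to a handle decomposition, across the poles.

\section{The singular cycle of a meromorphic function}\label{s:cycle}

We work in slightly greater generality than above. Let $Z$ be a closed analytic subset, of pure dimension $n$, of a complex manifold $M$ of dimension $N$. Let $p,q$ be sections of a line bundle on $M$, possibly with common factors, such that $X=Z\setminus\{q=0\}$ is dense in $Z$. Except in Theorem \ref{t:sing}, $X$ is nonsingular.

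In the global setting $Z$ is compact. In the local setting $M$ is a neighbourhood of $0\in\bC^N$, with coordinates $z$. The \emph{affine setting} is the case $M=\bP^N$, $q=x_0^d$ of the global one. A function defined by an ample bundle $L$ takes this form if one embeds $Z$ by a power $L^k$, with $x_0=q^k$.

Let $Y:=M\times\bC$, with second projection $t$. We identify $X$ with the graph of $f$, and write $\bX$ for its closure in $Y$ and $\bX_a:=\bX\cap\{t=a\}$. The conormal bundle of a complex submanifold $S$ is denoted by $T^*_S\subset T^*Y$. For a closed analytic set $S$, the same symbol means the closure of the conormal bundle of its regular part. Cycles are effective, and $|\cK|$ is the support of $\cK$.

We shall meet three families $\cL_\tau$, $\tau\in\bC^*$, of complex Lagrangian cycles. For each of them, the union of the $|\cL_\tau|\times\{\tau\}$ is locally a difference of two analytic subsets of $T^*Y\times\bC$. Its closure therefore carries an analytic cycle $\cL$, and we define $\lim\cL_\tau$ as the divisor of $\tau$ on $\cL$. The limit is again Lagrangian, as one sees from Lemma \ref{l:sheets}.

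\begin{definition}\label{d:cycle}
Put
\[ \cC:=\lim_{\tau\to0}\Big(T^*_X+\tau\frac{dq}{q}\Big),\qquad
   \cS:=\lim_{\e\to0}\Big(\cC-\frac{dt}{\e}\Big). \]
Homotheties of $T^*Y$ permute the members of each family, so both limits are conic. Hence $\cS=\sum_\alpha m_\alpha T^*_{S_\alpha}$, with irreducible analytic sets $S_\alpha\subset\bX$ and integers $m_\alpha>0$. We call $\cS$ the \emph{singular cycle} of $f$ and $\Sigma:=\bigcup S_\alpha$ its \emph{singular locus}. We set $d_\alpha:=\dim S_\alpha$.
\end{definition}

Multiplying $q$ by a unit, or $dt$ by a nowhere zero holomorphic function of $t$, changes the families by automorphisms of $T^*Y\times\bC$ which are the identity on the zero fibre. The limits are therefore unaffected; in particular $\cC$ is globally defined. Replacing $q$ by a power only rescales $\tau$. Since $|\cC|$ is closed and conic, we have
\begin{equation}\label{eq:sigma}
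\Sigma=\{y\in\bX \mid dt(y)\in|\cC|\}.
\end{equation}
If $Z=M$, then $\Sigma$ consists of the limits in $\bX$ of those sequences in $X$ along which $df-\tau_i\,dq/q\to0$ for some $\tau_i\to0$.

\begin{remark}\label{r:G}
A partial Thom stratification $\cG$ of $\bX$, in the sense of \cite{ST}, has $X$ as a stratum and satisfies Thom's condition (a$_q$) along $\{q=0\}$. The set $\Sing_\cG f$ is the stratified critical locus of $t$. The covectors of $\cC$ are limits of covectors which vanish on the fibres of $q_{|X}$, so they are conormal to the strata of $\cG$. Thus $\Sigma\subset\Sing_\cG f$ for every $\cG$.
\end{remark}

Fix a Whitney stratification $\cW$ of $\bX$, adapted to $\{q=0\}$, such that the covectors of $\cC$ are conormal to the strata. By \eqref{eq:sigma}, $\Sigma$ lies in the stratified critical locus of $t$, so $t$ is constant on each $S_\alpha$.

In the global setting $\cC$ and $\cW$ can be constructed over $M\times\bP^1$. Hence $t(\Sigma)$ is finite and, by Thom's isotopy lemma, $f$ is a $C^\infty$ fibration outside a finite set. We take any open disc $D$ whose boundary avoids $t(\Sigma)$, and put $B:=Z$, $\partial B:=\emptyset$.

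In the local setting we fix a point $\xi=(0,a)\in\bX$. We require that $\bX_a$ and $\{\xi\}$ be unions of strata and that $\cW$ satisfy Thom's condition (a$_t$), which is possible by \cite{Hi}. We take a small ball $B=\{|z|<r\}$, and then a small disc $D$ centred at $a$.

In both settings we choose a general $b\in D$ and set
\[ F_D:=X\cap(B\times D),\qquad F:=X\cap(B\times\{b\}),\qquad
   s:=\dim\big(\Sigma\cap(B\times D)\big). \]
Over a small disc $D'\ni b$ we have $F_{D'}\cong F\times D'$. In the local setting $F$ is the fibre of the Milnor--L\^e fibration \cite{Le}, and the pair $(F_D,F)$ does not depend on the choices. We call it the \emph{local pair at $\xi$}.

Let $\Theta$ be the closure of $|\cC|+\bC\,dt$ in $T^*Y$; it contains $|\cS|$. For a smooth real function $g$ on $Y$, the $(1,0)$-part $\partial g$ of its differential is a smooth section of $T^*Y$.

\begin{definition}\label{d:morse}
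We call $g$ a \emph{Morse function for $\cS$} if the following two conditions hold. First, over $\bar B\times D$ the graph of $\partial g$ meets $|\cS|$ only at smooth points, transversally, and over the regular part of the corresponding $S_\alpha$. Second, at every point of $\bX\cap(\partial B\times\bar D)$,
\begin{equation}\label{eq:out}
\kappa_1\,\partial g+\kappa_2\,\partial|z|^2\notin\Theta
\quad\text{for all } \kappa_1,\kappa_2\ge0, \text{ not both zero}.
\end{equation}
\end{definition}

Condition \eqref{eq:out} is void in the global setting. In the local one, the covectors of $\Theta$ over $\bX_a$ are conormal to the strata, by Whitney's condition (a) and by (a$_t$). As $\Theta$ is closed, \eqref{eq:out} holds for small $D$ provided that none of these combinations is conormal to a stratum at a point of $\bX_a\cap(\partial B\times\{a\})$. This is so for $g=|z|^2$. By Thom's transversality theorem, a generic small perturbation of a function satisfying \eqref{eq:out} is a Morse function for $\cS$.

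In the local and affine settings we define numerical invariants as well. Put $\cN:=\cS$ in the local setting. In the affine one put, in a local trivialization of ${\mathcal O}(1)$,
\[ \cN:=\lim_{\tau\to0}\Big(T^*_X+\frac{dx_0}{x_0}-\frac{dt}{\tau}\Big). \]
Multiplying the covectors by $\tau$ and using \eqref{eq:sigma}, we see that $\cN$ lies over $\Sigma$. A Lagrangian contained in $\{t=a\}$ is invariant under translation by $\bC\,dt$. Therefore $\cN=\sum_a\cK_a\times T^*_a\bC$, with Lagrangian cycles $\cK_a$ in $T^*M$.

In both cases $M$ is open in $\bP^N$. The map $(x,\ell)\mapsto(x,d\ell/\ell)$ identifies $(M\times\check\bP^N)\setminus I$ with $T^*M$, where $I:=\{\ell(x)=0\}$. In the local setting $\ell$ is read as an affine function. In the affine setting it is read in the same trivialization as $x_0$. In this way $\cK_a$ becomes a well defined cycle in $(M\times\check\bP^N)\setminus I$. Its closure is analytic, because $\cK_a$ is conic, respectively algebraic.

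\begin{definition}\label{d:le}
Let $\sigma_0,\dots,\sigma_N$ be a general basis of linear forms. In the local setting this means that $\sigma_N=1$ and $\sigma_{j-1}=z_j-c_j$, where the linear coordinates $z$ are general and $c$ is a general point with $|c|\ll r$. Put
\[ E_k:=\{(x,\ell)\mid \sigma_0(x)=\dots=\sigma_{k-1}(x)=0,\
        \ell\in\langle\sigma_0,\dots,\sigma_k\rangle\}. \]
The \emph{L\^e number} $\lambda^k$ is the number of points of $\cK_a\cap E_k$ over $B$, counted with the multiplicities of $\cK_a$ and summed over $a\in D$.
\end{definition}

A general subspace of codimension $k>s$ avoids $\Sigma$ over $D$, so $\lambda^k=0$ for $k>s$. In the affine setting the $\lambda^k$ are the multidegrees of the closure of $\sum_{a\in D}\cK_a$. In the local setting we are counting the critical points of $z_{k+1}$ on the slices $S_\alpha\cap\{z_1=c_1,\dots,z_k=c_k\}$. Hence
\begin{equation}\label{eq:polar}
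\lambda^k=\sum_\alpha m_\alpha\operatorname{mult}_\xi P_k(S_\alpha),
\end{equation}
where $P_k$ is the general local polar variety of dimension $k$, see \cite{LeT}.

We say that an open manifold $U$ is \emph{obtained from} an open subset $U'$ \emph{by attaching handles} if there are compact manifolds $U'_0\subset U_0$ such that $U'$ and $U$ arise from them by adding open collars, and $U_0$ is $U'_0$ with these handles attached. Up to homotopy, $U$ is then $U'$ with one $j$-cell attached for each handle of index $j$. We can now state the main result.

\begin{theorem}\label{t:main}
Let $f$ be a meromorphic function with arbitrary singularities, and let $\cS=\sum m_\alpha T^*_{S_\alpha}$ be its singular cycle.
\begin{enumerate}
\item[(a)] Let $g$ be a Morse function for $\cS$. Then $F_D$ is obtained from $F\times D'$ by attaching $m_\alpha$ handles of index $n-d_\alpha+i$ for each $\alpha$ and each critical point of index $i$ of $g$ on the regular part of $S_\alpha\cap(B\times D)$. All indices lie between $n-s$ and $n+s$.
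\item[(b)] In the local and affine settings, $F_D$ is also obtained from $F\times D'$ by attaching $\lambda^k$ handles of index $n-k$, for $0\le k\le s$.
\item[(c)] If $s\le0$, then $F_D/F$ is homotopy equivalent to a bouquet of $n$-spheres, whose number is the total weight of the points of $\Sigma\cap(B\times D)$.
\end{enumerate}
In the global setting the same holds for $X$ in place of $F_D$, with all the $S_\alpha$ taken into account.
\end{theorem}

The proof occupies \S\ref{s:morse}. By Remark \ref{r:G}, part (c) contains the theorem of Siersma and Tib\u ar. Comparing with \cite[Corollary 3.7]{ST}, one sees that under their hypothesis the weights are the Milnor numbers and the polar Milnor numbers.

\section{Morse theory on Lagrangian cycles}\label{s:morse}

Let $\cK$ be a complex Lagrangian cycle in $T^*Y$, not necessarily conic, and $g$ a smooth real function. A point $y$ is a \emph{critical point of $g$ on $\cK$} if $w:=\partial g(y)\in|\cK|$. It is \emph{nondegenerate} if $|\cK|$ is smooth at $w$ and transversal there to the graph of $\partial g$. Its \emph{multiplicity} is then that of $\cK$ at $w$.

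In holomorphic coordinates, the tangent space of $|\cK|$ at a smooth point is
\[ \Pi=\{(v,\eta)\mid v\in V,\ \eta_{|V}=Q(v,\cdot)\}, \]
for a complex subspace $V\subset\bC^{N+1}$ and a complex symmetric bilinear form $Q$ on $V$. Let $H$ be the real Hessian of $g$ in these coordinates, and put $\beta:=H_{|V}-2\re Q$. The kernel of $\beta$ corresponds to the intersection of $\Pi$ with the tangent space of the graph. So transversality means that $\beta$ is nondegenerate. In that case we call
\[ \operatorname{index}\beta-\dim_\bC V=-\tfrac12\operatorname{signature}\beta \]
the \emph{shift} of the critical point.

Along a path $(y(\theta),\eta(\theta))$ in $|\cK|$ starting at $w$, the value $\beta(\dot y,\dot y)$ is the derivative at $\theta=0$ of $2\re\langle\partial g-\eta,\dot y\rangle$. Hence $\beta$ is independent of the coordinates, and it has two further properties:
\begin{enumerate}
\item[(i)] for holomorphic $\psi$, the function $g$ on $\cK+d\psi$ and the function $g-2\re\psi$ on $\cK$ have the same critical points and the same forms $\beta$;
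\item[(ii)] if $\cK=T^*_S$ with $S$ smooth, then $\beta$ is the Hessian of $g_{|S}$, so that the shift is the Morse index minus $\dim S$.
\end{enumerate}

\begin{lemma}\label{l:shift}
The shift is locally constant on the open set of transversal pairs $(\Pi,H)$, even where $\dim V$ jumps.
\end{lemma}

\begin{proof}
The planes with $V\ne\bC^{N+1}$ form a proper complex analytic subset of the Lagrangian Grassmannian. Removing them from a small connected neighbourhood of $(\Pi,H)$ leaves a connected set. On this set $\beta$ is a continuous family of nondegenerate forms, so the shift is constant. It suffices to show that this constant is the shift of $(\Pi,H)$.

Choose a complement $V'$ of $V$ and a nondegenerate complex symmetric form $Q'$ on $V'$. As $R\to+\infty$, the graph of $Q\oplus RQ'$ tends to $\Pi$. After rescaling $V'$ by $R^{-1/2}$, the form $H-2\re(Q\oplus RQ')$ tends to $\beta\oplus(-2\re Q')$. The last form is nondegenerate and has the same signature as $\beta$.
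\end{proof}

\begin{lemma}\label{l:sheets}
Let $\cK=\lim\cL_\tau$. There is a nowhere dense analytic subset $\cE\subset|\cK|$ with the following property. Near any $w\in|\cK|\setminus\cE$ and for small $\tau\ne0$, the set $|\cL_\tau|$ is a disjoint union of smooth sheets, each of which converges to $|\cK|$ in the $C^1$ topology. The sheets lie in the smooth part of $|\cL|$, and their multiplicities add up to the multiplicity of $\cK$ at $w$.
\end{lemma}

\begin{proof}
Let $\tilde\cL$ be the normalization of $|\cL|$, and $\tilde\cK$ the reduced zero set of $\tau$ on it. Let $\cB\subset|\cL|$ consist of the singular points and of the points which were added in taking the closure. We let $\cE$ be the union of $\Sing|\cK|$, of the trace on $|\cK|$ of the closure of $\cB\setminus\{\tau=0\}$, and of the images of those points of $\tilde\cK$ where $\tilde\cL$ or $\tilde\cK$ is singular or $\tilde\cK\to|\cK|$ is not immersive. Each of these sets has smaller dimension than $\cK$.

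Near $w\notin\cE$ choose coordinates $(w',w'')$ with $|\cK|=\{w''=0\}$. At each preimage of $w$, the space $\tilde\cL$ has coordinates $(w',v)$ in which $\tau=v^e$ and $w''=h(w',v)$, with $h(w',0)=0$. This branch of $|\cL|$ contributes $e$ to the order of $\tau$. It meets the fibre over $\tau$ in the $e$ graphs $w''=h(w',v)$, $v^e=\tau$. All these graphs avoid $\cB$, hence they are disjoint.
\end{proof}

\begin{proposition}\label{p:cons}
Let $y$ be a nondegenerate critical point of $g$ on $\cK=\lim\cL_\tau$, of multiplicity $m$. After an arbitrarily $C^2$-small change of $g$ near $y$, the following holds in a neighbourhood of $y$. If $g_\tau\to g$ in the $C^2$ topology, then for small $\tau\neq0$ the critical points of $g_\tau$ on $\cL_\tau$ are nondegenerate, have the same shift as $y$, and have total multiplicity $m$.
\end{proposition}

\begin{proof}
By adding a small linear function, cut off near $y$, we can move the intersection point to any nearby point of $|\cK|$. We move it off $\cE$. By the implicit function theorem, the graph of $\partial g_\tau$ then meets each sheet in exactly one point, transversally. Lemma \ref{l:shift} gives the equality of the shifts.
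\end{proof}

We next construct the functions whose critical points are counted by the L\^e numbers. With the notation of Definition \ref{d:le}, put
\[ \varphi_\omega:=\log\sum_{j=0}^N\omega^j|\sigma_j|^2,\qquad\omega>0. \]
In the affine setting both $\varphi_\omega$ and $\cN$ depend on a local trivialization. By (i), the critical points and their shifts do not.

\begin{lemma}\label{l:out}
In the local setting, let the coordinates be general and $|c|\ll r\ll1$. Then no covector
\[ \textstyle\sum_j\zeta_j\,dz_j+\kappa\,\partial|z|^2,\quad\text{where }
   \kappa\ge0,\ \ \zeta_j(z_j-c_j)\ge0,\ \ (\zeta,\kappa)\ne0, \]
is conormal to a stratum of $\bX_a$ at a point with $|z|=r$. In particular $\varphi_\omega$ satisfies \eqref{eq:out} for small $D$, and $\cK_a\cap E_k$ has no point over $\partial B$.
\end{lemma}

\begin{proof}
By compactness we may take $c=0$. For general coordinates, Sard's theorem shows that all coordinate subspaces are transversal to the strata of $\bX_a\subset M$ outside the origin. Suppose that the assertion fails for arbitrarily small $r$. The curve selection lemma gives an arc $z(\theta)\to0$ in one stratum, carrying such conormal covectors. Evaluating them on $\dot z$ and taking real parts, we get
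\[ \sum_{z_j\not\equiv0}\zeta_jz_j\,\frac{d}{d\theta}\log|z_j|
   +\frac\kappa2\,\frac{d}{d\theta}|z|^2=0. \]
All these derivatives are positive for small $\theta>0$. So $\kappa=0$, and $\zeta_j=0$ whenever $z_j\not\equiv0$. The covector is then conormal both to the stratum and to a coordinate subspace through $z(\theta)$. By transversality it is zero, a contradiction.
\end{proof}

\begin{proposition}\label{p:weights}
For small $\omega$, the critical points of $\varphi_\omega$ on $\cN$ over $\bar B\times D$ are nondegenerate and have shifts $\le0$. Those of shift $-k$ have total multiplicity $\lambda^k$.
\end{proposition}

\begin{proof}
Since $\varphi_\omega$ does not involve $t$, we may work in $M$ with one cycle $\cK_a$. The group $PGL_{N+1}$ is transitive on $I$ and on its complement. The closure of $\cK_a$ and the set $E_k$ meet $I$ in dimension at most $N-1$, whereas $\dim I=2N-1$. By Sard's theorem, for a general basis they meet only off $I$, transversally, and at smooth points of $|\cK_a|$ where the projection to $M$ has locally constant rank. (The sets $E_k$ depend only on the flag defined by the basis, and the bases allowed in the local setting give a dense open set of flags.)

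The graph of $\partial\varphi_\omega$ consists of the pairs $(x,\sum\zeta_j\sigma_j)$ with $\zeta_j=\omega^j\overline{\sigma_j(x)}$. Consider a limit $(x,\ell)$ of such pairs as $\omega\to0$. If $k$ is the least index with $\sigma_k(x)\ne0$, then $\zeta_j/\zeta_k\to0$ for $j>k$, so the limit lies in $E_k$. In the chart $\sigma_k=\zeta_k=1$, which contains $E_k\setminus I$, the graph is the real linear subspace
\[ \bar\sigma_j=\omega^{k-j}\zeta_j\quad(j<k),\qquad
   \zeta_j=\omega^{j-k}\bar\sigma_j\quad(j>k), \]
and this converges to $E_k$. For small $\omega$ the critical points are therefore nondegenerate, and in bijection with the points of the disjoint sets $|\cK_a|\cap E_k$.

It remains to compute the shift near $(x,\ell)\in|\cK_a|\cap E_k$, where we normalize $\zeta_k=1$. As the rank is constant, $|\cK_a|$ is locally $T^*_S+d\psi$, with $S$ smooth and $\psi$ holomorphic. Multiplying all the $\sigma_j$ by $e^{-\psi}$, we may assume by (i) that $\psi=0$. Then $|\cK_a|$ is defined by $d(\ell_{|S})=0$. We restrict all functions to $S$, and write $\ell''$ for the complex Hessian in local coordinates. The tangent space of $|\cK_a|$ is
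\[ \{(v,\dot\zeta)\mid \ell''(v,\cdot)+\textstyle\sum_j\dot\zeta_j\,d\sigma_j=0\}. \]
Its transversality to $E_k$ says that $d\sigma_0,\dots,d\sigma_{k-1}$ are independent and that $\ell''$ is nondegenerate on their common kernel. Note that $d\sigma_k$ vanishes on this kernel, since $d\ell=0$.

At the nearby critical point $(x_\omega,\ell_\omega)$, the Hessian of $\varphi_\omega$ is a positive multiple of
\[ \sum_j\omega^{j-k}|d\sigma_j|^2+\re\big(\overline{\sigma_k(x_\omega)}\,\ell_\omega''\big). \]
On the common kernel of $d\sigma_0,\dots,d\sigma_{k-1}$ at $x_\omega$, this converges to the real part of a nondegenerate complex form. On a complement it tends to $+\infty$, and the mixed terms stay bounded. The index is thus $\dim S-k$, and the shift is $-k$ by (ii).
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $u(t)$ be a M\"obius map of $D$ onto the unit disc, with $u(b)=0$. We may take $D'=\{|u|<\delta'\}$, with closure disjoint from $t(\Sigma)$. Let $h(t)$ be a smooth function near $\bar D$ which equals $\log|u|^2$ for $|u|\ge\delta'/2$ and is less than $2\log\delta'$ on $D'$. Put $K:=\bX\cap(\bar B\times(\bar D\setminus D'))$.

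Call a smooth function $\phi$ near $\bX\cap(\bar B\times\bar D)$ a \emph{height function} if, on this set and for some $\phi_0<0$, it is less than $\phi_0$ over $D'$, equal to $\phi_0$ over $\partial D'$, between $\phi_0$ and $0$ over $D\setminus\bar D'$, and zero over $\partial D$.

Call $\rho\ge1$ a \emph{barrier} if, near each point of $\bX\cap(\bar B\times\bar D)$, it differs by a smooth function from $-\log R$. Here $R=|q|^2$ in the global setting (or $R=|x_0|^2$ in the affine one), and $R=|q|^2(r^2-|z|^2)$ in the local setting. The next lemma deals with the non-properness of $f$.

\begin{lemma}\label{l:handles}
Let $\phi$ be a height function, $\rho$ a barrier, and $\Phi_\tau:=\phi+\tau\rho$ on $F_D$, for $\tau>0$. Suppose that, as $\tau\to0$, the critical points of $\Phi_\tau$ do not accumulate over $\partial D\cup\partial D'$, and that those over $D\setminus D'$ are nondegenerate. Then, for small $\tau$, $F_D$ is obtained from $F_{D'}$ by attaching one handle, of the same index, for each critical point over $D\setminus D'$.
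\end{lemma}

\begin{proof}
Locally we have \L ojasiewicz's inequality $|d(R_{|X})|\ge\mathrm{const}\cdot R^{1-\kappa}$, for some $\kappa>0$ and all small $R>0$. Indeed, take a subanalytic arc $\gamma(v)$ in $X$ on which $R=v$ and $|d(R_{|X})|$ exceeds its infimum on that level by at most $v$. Then $1\le|d(R_{|X})|\,|\gamma'(v)|$, and $|\gamma'(v)|=O(v^{\kappa-1})$ because $\gamma$ is bounded.

By compactness, $|d\rho|\ge\mathrm{const}\cdot e^{\kappa\rho}$ on $F_D$ wherever $\rho$ is large. At a critical point of $\Phi_\tau$ the quantity $\tau|d\rho|=|d\phi|$ is bounded, so $\rho=O(\log(1/\tau))$. Thus $\Phi_\tau-\phi\to0$ uniformly on the critical points. For all small $\tau$, the values $\phi_0$ and $0$ are therefore regular for $\Phi_\tau$, and the critical points between these levels are exactly those over $D\setminus D'$.

The sets $\{\Phi_\tau\le\phi_0\}\subset F_{D'}$ and $\{\Phi_\tau\le0\}\subset F_D$ are compact. By Morse theory, the second is obtained from the first by attaching the stated handles. The function $-\phi/\rho\colon F_D\to(0,\infty)$ is proper, and its critical points with value $\tau'$ are the critical points of $\Phi_{\tau'}$ with value $0$. There are none for $\tau'\le\tau$. Hence $F_D$ arises from $\{-\phi/\rho\ge\tau\}=\{\Phi_\tau\le0\}$ by adding an open collar. The same argument applies to $(\phi_0-\phi)/\rho$ on $F_{D'}$.
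\end{proof}

Let $g$ satisfy \eqref{eq:out} and have only nondegenerate critical points on $\cS$ over $\bar B\times D$. None of them lies over $\partial B$, since $|\cS|\subset\Theta$. We show in two steps that a critical point of multiplicity $m$ and shift $j$ yields $m$ handles of index $n+j$, and that there are no other handles. The small changes of functions required by Proposition \ref{p:cons} are made without further mention.

\smallskip\noindent\emph{Step 1: from $\cS$ to $\cC$.}
Let $\chi(t)\ge0$ be smooth, compactly supported in $D\setminus\bar D'$, and equal to $1$ near $t(\Sigma)\cap D$. For small $\e>0$,
\[ \phi:=\e^{-1}h+\chi g \]
is a height function. By (i), its critical points on $\cC$ over $K$ are those of $\chi g$ on $\cC-\e^{-1}du/u$. This family has limit $\cS$, because $du/u$ is a nowhere zero multiple of $dt$ near $K$. As $K$ is compact, the critical points converge, when $\e\to0$, to those of $\chi g$ on $\cS$, which are those of $g$. By Proposition \ref{p:cons}, each of the latter splits into nondegenerate critical points of $\phi$ on $\cC$, with the same shift and the same total multiplicity. We fix such an $\e$. Then $\phi$ has no critical point on $\cC$ at the points of $K$ over $\partial B$, $\partial D$ or $\partial D'$.

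\smallskip\noindent\emph{Step 2: from $\cC$ to $X$.}
Choose a barrier $\rho$; in the global setting one can take $\mathrm{const}-\log\|q\|^2$, for a Hermitian metric. Away from $\partial B$ we can write locally $\rho=\varphi-\log|q|^2$ with $\varphi$ smooth. By (i) and (ii), the critical points of $\Phi_\tau=\phi+\tau\rho$ on $X$ are those of $\phi+\tau\varphi$ on the reduced cycle $T^*_X+\tau\,dq/q$, and their Morse index is $n$ plus their shift.

Let $y\in K$ be a limit of such points, for a sequence $\tau_i\to0$. If $y$ is not over $\partial B$, it is a critical point of $\phi$ on $\cC$. Suppose that $y$ is over $\partial B$. Along the sequence we have
\[ \partial\phi+\kappa_i\,\partial|z|^2\in T^*_X+\tau_i\,dq/q,\qquad \kappa_i>0. \]
Dividing by $1+\kappa_i$ and passing to a subsequence, we get $(1-\kappa)\partial\phi+\kappa\,\partial|z|^2\in|\cC|$ at $y$, for some $\kappa\in[0,1]$. Since $\partial\phi\equiv\chi\,\partial g$ modulo $dt$, condition \eqref{eq:out} forces $\kappa=0$. But then $y$ is a critical point of $\phi$ on $\cC$, contrary to Step 1.

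So the critical points of $\Phi_\tau$ accumulate in $K$ only at the points found in Step 1. We apply Proposition \ref{p:cons} at each of them, and then Lemma \ref{l:handles}. This proves our claim.

\smallskip
A critical point of index $i$ on $S_\alpha$ has multiplicity $m_\alpha$ and, by (ii), shift $i-d_\alpha\in[-d_\alpha,d_\alpha]$. This gives (a), and hence (c). Part (b) in the local setting follows by taking $g=\varphi_\omega$, in view of Lemma \ref{l:out} and Proposition \ref{p:weights}.

For (b) in the affine setting one step suffices. Take $\phi=h$ and the barrier $\rho=\mathrm{const}+\varphi_\omega-\log|x_0|^2$. Near $K$, the critical points of $\Phi_\tau$ are those of $\varphi_\omega$ on
\[ T^*_X+dx_0/x_0-\tau^{-1}du/u, \]
and this family has limit $\cN$. We conclude by Propositions \ref{p:weights} and \ref{p:cons} and Lemma \ref{l:handles}.

Finally, in the global setting, let $D$ contain $t(\Sigma)$ and all atypical values. Then there is a diffeomorphism $F_D\to X$ which is the identity on $F_{D'}$. \qed

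\section{The converse, singular spaces and examples}\label{s:ex}

The cycle $\cS$ is defined locally, so Theorem \ref{t:main} applies to the local pair at any point of $\bX$. This shows that $\Sigma$ cannot be replaced by a smaller closed set.

\begin{corollary}\label{c:conv}
\begin{enumerate}
\item[(a)] At a general point of an irreducible component $S_\alpha$ of $\Sigma$, the local pair satisfies $F_D/F\simeq\bigvee_{m_\alpha}S^{n-d_\alpha}$.
\item[(b)] One has $\dim\Sigma\le k$ if and only if all local pairs are $(n-k-1)$-connected. In particular, $F_D/F$ is a bouquet of $n$-spheres at every point of $\bX$ if and only if $\dim\Sigma\le0$.
\item[(c)] The local pair at $\xi$ has Euler characteristic $\sum_\alpha(-1)^{n-d_\alpha}m_\alpha\operatorname{Eu}_{S_\alpha}(\xi)$. These Euler characteristics determine the sets $S_\alpha$ and their weights.
\end{enumerate}
\end{corollary}

\begin{proof}
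Near a general point as in (a), the set $S_\alpha$ is smooth and $\cS=m_\alpha T^*_{S_\alpha}$. Then $|z|^2$ is a Morse function for $\cS$, with a single critical point, of index $0$. This proves (a). Part (b) follows from (a) and Theorem \ref{t:main}.

For (c), combine Theorem \ref{t:main}(b) and \eqref{eq:polar} with the formula $\operatorname{Eu}_S(\xi)=\sum_k(-1)^{\dim S-k}\operatorname{mult}_\xi P_k(S)$ for the Euler obstruction \cite{LeT}. The Euler obstructions of distinct irreducible sets are linearly independent.
\end{proof}

Thus $\Sigma$ and the weights do not depend on the embedding of $Z$. Moreover $\Sigma\cap\bX_a$ is the support of the complex of vanishing cycles of $t-a$ on $Rj_*\bQ_X$, where $j\colon X\hookrightarrow\bX$. This is the singular locus used in \cite{MM}.

We now let $X$ be singular. Let $W$ run through the connected strata in $X$ of a Whitney stratification of $Z$ adapted to $\{q=0\}$. Definitions \ref{d:cycle} and \ref{d:le}, applied to $W$ in place of $X$, give cycles $\cC^W$ and $\cS^W=\sum m^W_\alpha T^*_{S_\alpha}$, and numbers $\lambda^k_W$. We use $\cC:=\sum\cC^W$ and $\cS:=\sum\cS^W$ in the choice of $B$, $D$ and $g$. Let $\bL_W$ be the complex link of $W$, and put
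\[ P^j_W:=(\bD^j,\partial\bD^j)\times(\operatorname{Cone}\bL_W,\bL_W), \]
where $\bD^j$ is the real $j$-disc. For an open stratum this is a $j$-cell.

\begin{theorem}\label{t:sing}
Let $X$ and $f$ have arbitrary singularities, and let $g$ be a Morse function for $\cS$. Up to homotopy, $F_D$ is obtained from $F$ by attaching $m^W_\alpha$ copies of $P_W^{\dim W-d_\alpha+i}$, for each $W$, each $\alpha$ and each critical point of index $i$ of $g$ on the regular part of $S_\alpha\cap(B\times D)$. In the local and affine settings it is also obtained by attaching $\lambda^k_W$ copies of $P_W^{\dim W-k}$, for each $W$ and $k$. In the global setting the same holds for $X$.
\end{theorem}

\begin{proof}
We run the proof of Theorem \ref{t:main} with the sum over $W$ of the families. In Lemma \ref{l:sheets} the multiplicities were counted branch by branch, so the count is valid for each summand. This gives the numbers and the indices of the critical points of $\Phi_\tau$ on each $W$.

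The sheets lie in the smooth part of the total family. So, at a critical point on $W$, the covector $\partial\Phi_\tau$ is not a limit of covectors conormal to another stratum. The point is thus a stratified Morse point. If its index on $W$ is $j$, its Morse data are $P^j_W$ up to homotopy \cite[I.3.7 and II.2.4]{GM}. In Lemma \ref{l:handles} we apply \L ojasiewicz's inequality on each stratum, and get the collars from Thom's isotopy lemma.
\end{proof}

If $X$ is a local complete intersection, then $\bL_W$ is a bouquet of $b_W$ spheres of dimension $n-\dim W-1$ \cite[II.4.6]{GM}. For generic $g$, Theorem \ref{t:main} then holds with cells in place of handles and with the weights $\sum_Wb_Wm^W_\alpha$, where $b_W=1$ for open strata.

\begin{example}\label{ex:prod}
Let $f_0$ be a function on a compact manifold $Z_0$ of dimension $n-s$, whose singular locus is finite, of total weight $m>0$. Pull it back to $Z_0\times T$, where $T$ is a compact manifold of dimension $s$. Then $\Sigma$ is a union of copies of $T$, and $X/F\simeq(\bigvee_mS^{n-s})\wedge T_+$.

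If $T$ is a complex torus, then $H_j(X,F)\ne0$ for all $j\in[n-s,n+s]$, and a perfect Morse function on $T$ gives the least possible number of handles. If $T=\bP^2$, then $Sq^2\ne0$ on $X/F$. So in general $X/F$ is not a bouquet of spheres, even of different dimensions.

In the affine setting the lower bound is attained by $x+x^2y$ on $\bC^n$. Here $\Sigma$ lies at infinity, so $s\le n-2$, while $H_2(X,F)\ne0$ because $F\simeq S^1$.
\end{example}

\begin{example}\label{ex:per}
This example is built on Perazzo's cubic with vanishing Hessian. On $(\bC^5,0)$, with $a=0$ and $q=uv$, let
\[ f=\frac{xu^2+zv^2}{uv}+x+z+wz+u. \]
Put $y=u/v$. The form $df-\tau\,dq/q$ equals
\begin{multline*}
(y+1)\,dx+(y^{-1}+1+w)\,dz+z\,dw\\
+(xy-zy^{-1}+u-\tau)\frac{du}u-(xy-zy^{-1}+\tau)\frac{dv}v .
\end{multline*}
If it tends to $0$ together with $\tau$, then $y\to-1$, and $w,z,x,u,v,f$ all tend to $0$. So $\Sigma\subset\{\xi\}$.

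Now fix $y$ and $w$, take $z=0$, $u=2\tau$, $x=-\tau/y$, and let $\tau\to0$. We find that, at each point of the $w$-axis in $\bX_0$, the cycle $\cC$ contains the covectors
\[ dt-(y+1)\,dx-(y^{-1}+1+w)\,dz,\qquad y\in\bC^*. \]
Taking $y=-1$ and $w=0$ shows that $\Sigma=\{\xi\}$. By Theorem \ref{t:main}(c), $F_D/F$ is a nontrivial bouquet of $5$-spheres. On the other hand, for every $w$ the span of these covectors contains $dt$. By Remark \ref{r:G}, the whole $w$-axis lies in $\Sing_\cG f$ for every partial Thom stratification $\cG$. Hence the theorem of \cite{ST} does not apply.
\end{example}

\begin{example}
Let $f=(x^2+wy^2)/y$ on $(\bC^3,0)$, with $a=0$. The derivatives in $w$ and $x$ show that $\Sigma$ is contained in the $w$-axis $S$. At the points of $S$ with $w\ne0$, the function is equivalent to $(x^2+y^2)/y$, whose polar Milnor number is $1$ by \cite[\S4]{ST}.

Since $f$ is weighted homogeneous, with positive weights and degree, the local pair at the origin has the homotopy type of $(\{y\ne0\},\{f=1\})$. This pair is acyclic, because $(x,y,f)$ are global coordinates on $\{y\neq0\}$. Corollary \ref{c:conv}(c) gives $\cS=T^*_S+T^*_\xi$, so $\lambda^1=\lambda^0=1$. Thus the vanishing homology can be zero at a special point of $\Sigma$, and the L\^e numbers can exceed the Betti numbers.
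\end{example}

\section{The general fibre as a bouquet}\label{s:fibre}

Takeuchi \cite{Ta} proved, under hypotheses which include those of Theorem \ref{t:tak} below, that the general fibre of a tame rational function has the cohomology of $S^1\vee\bigvee S^{n-1}$. He conjectured that it has this homotopy type. He raised the same question for the Milnor fibres of the germs in \cite[Theorem 1.2]{NT}. We answer both questions, using only the case $s\le0$ of Theorem \ref{t:main}. Throughout this section $n\ge3$.

\begin{lemma}\label{l:bouq}
Let $F$ be a Stein manifold of dimension $n-1$ with the homotopy type of a finite complex. If some map $F\to\bC^*$ is bijective on $\pi_i$ for $i\le n-2$, then $F\simeq S^1\vee\bigvee S^{n-1}$.
\end{lemma}

\begin{proof}
Up to homotopy $F$ is a complex of dimension at most $n-1$, and its universal cover $\tilde F$ is $(n-2)$-connected. The cellular chains of $\tilde F$ give an exact sequence of $\bZ[\bZ]$-modules
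\[ 0\to\pi_{n-1}(F)\to C_{n-1}\to\dots\to C_0\to\bZ\to0 . \]
Since $\bZ$ has projective dimension $1$, the module $\pi_{n-1}(F)$ is projective. It is finitely generated because the ring is Noetherian, hence free by \cite{Ba}. A basis, together with a generator of $\pi_1(F)$, defines a map $S^1\vee\bigvee S^{n-1}\to F$. This map is an isomorphism on $\pi_1$ and on the homology of the universal covers, so it is a homotopy equivalence.
\end{proof}

\begin{theorem}\label{t:tak}
Let $P,Q$ be coprime polynomials on $\bC^n$, with $Q$ nonconstant, and let $f=P/Q^m$, $m\ge1$. Suppose that $|dQ|$ and $|df|$ are bounded away from $0$ outside a compact subset of $\bC^n$, and that $dP\wedge dQ$ has finitely many zeros on $A:=\{P=Q=0\}$. Then the general fibre of $f$ is homotopy equivalent to $S^1\vee\bigvee S^{n-1}$.
\end{theorem}

\begin{proof}
We form $X$, $\bX$, $\cC$ and $\Sigma$ with $Z=M=\bC^n$. Over a point of $A$ where $dP\wedge dQ\ne0$, the space $\bX$ is smooth and $t,Q$ are part of a coordinate system on it. There $|\cC|=T^*_\bX\cup T^*_{A\times\bC}$, and $\Sigma$ is empty. The critical set of $f$ is algebraic and bounded, hence finite. Since $t$ is constant on each component of $\Sigma$, the set $\Sigma$ is finite.

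Let $D$ contain $t(\Sigma)$ and all atypical values. We claim that, for large $r$, the map $(t,|z|)$ is a submersion on $A\times\bC$ and on $X$ wherever $t\in\bar D$ and $|z|\ge r$. For $A\times\bC$ this holds because $|z|^2$ has finitely many critical values on $A$. If it failed for $X$, there would be a Puiseux arc $z(\theta)\to\infty$ on which $f$ is bounded and $df$ is proportional to $\partial|z|^2$. On such an arc
\[ |z|\,|df|=O\Big(\theta\,\Big|\frac{d}{d\theta}f(z(\theta))\Big|\Big)\longrightarrow0, \]
contrary to the hypothesis.

By the isotopy lemma, $(X,f^{-1}(b))$ is homotopy equivalent to the pair $(F_D,F)$ formed in the ball $B$ of radius $r$. The claim also shows that $|z|^2$ satisfies \eqref{eq:out}. The proof of Theorem \ref{t:main}(a) used the smallness of $B$ and $D$ only through \eqref{eq:out}, the finiteness of $t(\Sigma)$ and the triviality over $D'$. Hence $X$ is obtained from $f^{-1}(b)$ by attaching $n$-cells.

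The same argument applies to the polynomial $Q$, and gives Broughton's results \cite{Br}. The general fibre of $Q$ is $(n-2)$-connected, and $X$ is obtained by attaching $n$-cells to the fibre bundle $\{0<|Q|<\eta\}$, for small $\eta$. So $Q\colon X\to\bC^*$ is bijective on $\pi_i$ for $i\le n-2$. The same then holds for its restriction to $f^{-1}(b)$, and Lemma \ref{l:bouq} applies.
\end{proof}

We come to the germs of \cite{NT}. Let $Z=(\bC^n,0)$ and $a=0$. Suppose that $p$ and $q$ vanish at the origin and define reduced hypersurfaces which are nonsingular and transversal outside it. As in the last proof, $\Sigma\subset\{\xi\}$.

Put $\Gamma:=\{dp\wedge dq=0\}$. Along an arc in $\Gamma\cap\{q=0\}$ the function $p$ would be constant, hence zero, against transversality. So $\Gamma$ meets $\{q=0\}$ at most at the origin, and $\dim\Gamma\le1$. Let $\delta$ be the radius of $D$, let $0<\eta\ll\delta$, and set
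\[ M_q:=\bar B\cap\{q=\eta\},\qquad G:=M_q\cap\{|f|\le\delta\}. \]
The critical points of $p$ on $M_q$ lie on $\Gamma$. Let $\nu$ be the sum of the Milnor numbers of those which lie on branches where $f$ does not tend to $0$.

\begin{theorem}\label{t:loc}
The Milnor fibre $F$ is homotopy equivalent to $S^1\vee\bigvee S^{n-1}$ if and only if $G$ is $(n-2)$-connected. In that case there are $\lambda^0$ spheres $S^{n-1}$. The condition holds if $\nu=0$, and fails if $\nu$ exceeds the Milnor number $\mu(q)$.
\end{theorem}

\begin{proof}
By curve selection, no nontrivial nonnegative combination of $d\log|z|$, $d\log|q|$ and (where $f\ne0$) $d\log|f|$ vanishes on $X$ near $\xi$. So the manifold with corners $X\cap(\bar B\times\bar D)$ carries an inward pointing vector field along which $\log|q|$ decreases at unit speed. Its flow retracts this manifold onto the part where $|q|\le\eta$. On that part $q$ is a proper map to the punctured disc. It is a submersion on all faces, because $\partial B$ is transversal to the fibres of $(p,q)$ near $\{p=q=0\}$ and because the face $|f|=\delta$ avoids $\Gamma$. Hence $G$ is the homotopy fibre of $q\colon F_D\to\bC^*$. In particular $\chi(F_D)=0$.

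Next we apply Morse theory to $|p|$ on $M_q$, starting from $G$. The boundary contributes nothing, because $d|p|^2+\kappa\,d|z|^2\ne0$ on $M_q$ at the points of $\partial B\setminus\{p=0\}$, for all $\kappa\ge0$. Near $\{p=0\}$ this is the transversality just mentioned. Elsewhere it holds on $\{q=0\}$ by curve selection, and persists for small $\eta$. Thus $M_q$ is obtained from $G$ by attaching $\nu$ cells of dimension $n-1$. Now $M_q\simeq\bigvee_{\mu(q)}S^{n-1}$ by \cite{Mi}. It follows that $G$ is connected, that it is $(n-2)$-connected if $\nu=0$, and that $H_{n-2}(G)\ne0$ if $\nu>\mu(q)$.

By Theorem \ref{t:main}, $F\hookrightarrow F_D$ is bijective on $\pi_i$ for $i\le n-2$, and $\chi(F)=(-1)^{n-1}\lambda^0$. If $G$ is $(n-2)$-connected, Lemma \ref{l:bouq} gives the bouquet, and $\chi(F)$ gives the number of spheres. Conversely, suppose that $F$ is such a bouquet. Then the surjection $\pi_1(F_D)\to\pi_1(\bC^*)$ is bijective, and $\pi_i(F_D)=0$ for $2\le i\le n-2$. So $G$ is $(n-2)$-connected.
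\end{proof}

\begin{example}
Let $q=z_1^2+\dots+z_n^2$ and $p=z_1^2+2z_2^2+\dots+(n-1)z_{n-1}^2+z_n^3$. Near the origin $\Gamma$ is the union of the coordinate axes, so the hypotheses above hold. On the $j$-th axis, for $j<n$, we have $f=j$. Therefore $\nu\ge2(n-1)>1=\mu(q)$, and $F$ is not homotopy equivalent to $S^1\vee\bigvee S^{n-1}$. The local question of \cite{Ta} thus has a negative answer in every dimension $n\ge3$.
\end{example}

\end{document}
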